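\documentclass[12pt]{article}

\usepackage[a4paper, total={6.2in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Pm}{\mathrm{P}}

\title{Two arms versus one arm in planar percolation:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In critical planar percolation, the probability of having arms of both colours from the origin to distance $n$ is smaller, by a power of $n$, than the product of the two one-arm probabilities. Radhakrishnan and Tassion proved this in answer to a question of Garban and Steif, and Gassmann and Manolescu gave a second proof. We give a short proof, valid both on the hexagonal lattice and for bond percolation on $\Z^2$. Its only inputs are the Harris-FKG inequality and the Russo-Seymour-Welsh estimate. It needs no arm separation, quasi-multiplicativity or noise sensitivity.
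\end{abstract}

\section*{Introduction}

This note concerns two models of critical percolation in the plane. Write $\Lambda_n=[-n,n]^2$.

In \emph{face percolation on the hexagonal lattice}, the hexagons are centred at the points of $\frac1{10}(\Z+e^{\mathrm i\pi/3}\Z)$, and independent fair coins make them black or white. The event $A_n(b)$ occurs if a chain of adjacent black hexagons joins a neighbour of the central hexagon to $\partial\Lambda_n$. The event $A_n(w)$ is the same with white hexagons.

In \emph{bond percolation on $\Z^2$}, independent fair coins make the edges open or closed. For an integer $n$, the event $A_n(b)$ occurs if an open path joins $0$ to $\partial\Lambda_n$. The event $A_n(w)$ occurs if a dual path crossing only closed edges joins $(\frac12,\frac12)$ to $(\frac12,\frac12)+\partial\Lambda_n$.

In both models one of the events is increasing and the other is decreasing, so the Harris-FKG inequality shows that they are negatively correlated. We give a new proof of the following strengthening, which is Theorem~1 of Radhakrishnan and Tassion~\cite{RT}.

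\begin{theorem}\label{thm:main}
In each of the two models there is a constant $c>0$ such that, for every $n\ge10$,
\[
\Pm[A_n(b)\cap A_n(w)]\le n^{-c}\,\Pm[A_n(b)]\,\Pm[A_n(w)].
\]
\end{theorem}

\begin{remark}
The two one-arm probabilities are equal, so the theorem says that the two-arm exponent exceeds twice the one-arm exponent whenever these exist. On the hexagonal lattice they are known to be $1/4$ and $5/48$ \cite{SmW,LSW}. On $\Z^2$ the inequality was asked for by Garban and Steif \cite[Open Problem 13.6]{GS}, because of its role in the work of Schramm and Steif on exceptional times~\cite{SS}.
\end{remark}

\begin{remark}
Two earlier proofs avoid the values of the exponents. The one in~\cite{RT} interpolates between a configuration and an independent copy by adding noise. It relies on the stability of four-arm probabilities under noise~\cite{TV}, on a second moment estimate for pivotal points, and on arm separation for the noised pair. Gassmann and Manolescu~\cite{GM} construct an increasing coupling between the measure conditioned on one arm and the unconditioned measure. They use arm separation and flower domains to find many good scales, and gain a constant factor at each of them.

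We also gain a constant factor per scale. However, our good scales are sought in two independent configurations, each conditioned on a \emph{single} arm. For this reason arms never have to be separated.
\end{remark}

\begin{remark}
Our proof uses independence, so it does not recover the result of~\cite{GM} for FK percolation. The paper~\cite{RT} also reproves a theorem of Beffara and Nolin~\cite{BN} on monochromatic arms. That is a separate statement, which we do not treat.
\end{remark}

Here is the idea. Take two independent configurations. At each scale, look in the first one for a white wall that forces every black arm to cross a certain square horizontally. Look in the second one for a black wall that forces every white arm to cross the same square vertically. If both walls are found, make the two configurations equal on all unexplored sites. The two arms then cannot both exist, since they would meet at such a site. This partial identification can only overestimate the two-arm probability (Section~\ref{sec:corr}), and it is polynomially unlikely that the search fails at every scale (Section~\ref{sec:arms}).

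\section{A correlation inequality for explorations}\label{sec:corr}

This section compares a configuration with a copy of it that has been resampled on an adaptively chosen set. Such hybrid configurations appear in the proof of the OSSS inequality~\cite{OSSS}. The closest result is the decision tree Harris-Kleitman inequality of Gladkov \cite[Theorem 3.2]{Gla}, which builds on his work with Zimin. He compares the hybrid pair with an independent pair, whereas we compare it with an identical pair. The one-coordinate computation is the same, and we claim no novelty for it.

\subsection{Notation}

Let $V$ be a finite set and let $\Pm$ be a product measure on $\{0,1\}^V$, under which the coordinate $v$ equals $1$ with probability $p_v\in[0,1]$. An event is \emph{increasing} if it is preserved by turning $0$'s into $1$'s, and \emph{decreasing} if its complement is increasing. The Harris-FKG inequality~\cite{Har} states that $\Pm[A\cap A']\ge\Pm[A]\Pm[A']$ when $A$ and $A'$ are both increasing or both decreasing.

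Under $\p$, let $\omega$ and $\xi$ be independent configurations of law $\Pm$. An \emph{exploration} queries distinct coordinates one at a time, and a query at $v$ reveals both $\omega(v)$ and $\xi(v)$. The answers received so far determine whether the exploration stops and, if it does not, which coordinate comes next. For $S\subset V$, define
\[
\xi^S(v)=\begin{cases}\xi(v)&\text{if }v\in S,\\ \omega(v)&\text{if }v\notin S.\end{cases}
\]

\subsection{Resampling the explored set}

\begin{proposition}\label{prop:explo}
Let $A$ be increasing and $B$ decreasing. If $S$ is the set of coordinates queried by an exploration, then
\[
\Pm[A\cap B]\le\p[\omega\in A,\ \xi^S\in B].
\]
\end{proposition}

\begin{proof}
Let $S_j$ consist of the first $j$ coordinates queried, with $S_j=S$ once the exploration has stopped. Set $u_j=\p[\omega\in A,\ \xi^{S_j}\in B]$. The two sides of the inequality are $u_0$ and $u_{|V|}$, so it suffices to show that $u_j\le u_{j+1}$.

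Condition on the answers to the first $j$ queries. If the exploration has stopped, then $S_{j+1}=S_j$ and nothing changes. Otherwise the next coordinate $v$ is determined, and we condition further on $\omega$ outside $S_j\cup\{v\}$. The bits $\omega(v)$ and $\xi(v)$ are still independent with parameter $p_v$, and
\[
\mathbf 1_A(\omega)=f(\omega(v)),\qquad \mathbf 1_B(\xi^{S_j})=g(\omega(v)),\qquad \mathbf 1_B(\xi^{S_{j+1}})=g(\xi(v))
\]
for a non-decreasing function $f$ and a non-increasing function $g$. The conditional contribution to $u_{j+1}-u_j$ is therefore
\begin{equation}\label{eq:step}
\E\big[f(\omega(v))\big(g(\xi(v))-g(\omega(v))\big)\big]=p_v(1-p_v)\big(f(1)-f(0)\big)\big(g(0)-g(1)\big),
\end{equation}
which is non-negative.
\end{proof}

\begin{remark}\label{rem:strict}
Query all the coordinates in a fixed order ending with $v$. Then $u_{|V|}=\Pm[A]\Pm[B]$, and \eqref{eq:step} at the last step gives
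\[
\Pm[A]\Pm[B]-\Pm[A\cap B]\ge p_v(1-p_v)\,\Pm[v\text{ is pivotal for }A]\,\Pm[v\text{ is pivotal for }B].
\]
We use this only for small values of $n$.
\end{remark}

\section{The strict inequality for arm events}\label{sec:arms}

\subsection{Notation and background}

\paragraph{Sites and arms.} We view both models as independent colourings of the sites of a plane graph, with $1$ for black and $0$ for white. For hexagons, the graph is the triangular lattice of their centres. For bond percolation, it is the square grid $\frac12\Z^2$. The points of $\Z^2$ are always black, the centres of its faces are always white, and the midpoint of an edge is black exactly when that edge is open. Black paths are then open paths, and white paths are dual paths.

We regard paths and circuits as polygonal curves. Distances are taken in the supremum norm. Edges have length at most $1/2$, so two paths that meet at a point have a common site within distance $1/2$ of that point.

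Fix $n\ge10$, let $V$ be the set of sites in $\Lambda_{n+1}$, and write $A=A_n(b)$ and $B=A_n(w)$. A \emph{black arm} is a path realising $A$, and a \emph{white arm} is a path realising $B$. Every arm starts in $\Lambda_1$ and ends outside $\Lambda_{n-1}$.

\paragraph{Russo-Seymour-Welsh estimate.} For each $\lambda\ge1$ there is $c(\lambda)>0$ with the following property \cite{Rus,SeW}; see also~\cite{BR}. For either colour, any axis-parallel rectangle with short side $\ell\ge5$ and long side at most $\lambda\ell$ is crossed lengthwise by a path of that colour with probability at least $c(\lambda)$.

\subsection{Two walls}\label{sec:walls}

Our set of scales is $K=\{10^i: i\ge2,\ 3\cdot10^i\le n\}$. The annuli $R_k=\Lambda_{3k}\setminus\Lambda_{k/2}$, for $k\in K$, are pairwise disjoint. For $k\in K$, let
\[
Q_k=[k,2k]^2\qquad\text{and}\qquad L_k=\big([-k,k]\times[-k,2k]\big)\cup Q_k.
\]
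Let $\Gamma_k$ be the arc obtained from $\partial L_k$ by removing the interior of the right side of $Q_k$ (see Figure~\ref{fig:walls}). For $j=1,2,3$, let $N_k^j$ be the set of points within distance $jk/10$ of $\Gamma_k$. Each $N_k^j$ is a closed topological disc contained in $R_k$, and it contains no endpoint of an arm.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1.05]
\fill[gray!25] (1,1) rectangle (2,2);
\draw[very thick] (2,2)--(-1,2)--(-1,-1)--(1,-1)--(1,1)--(2,1);
\draw[dashed,->] plot[smooth] coordinates {(0,0) (-0.3,0.7) (0.4,1.4) (1.5,1.25) (2.7,1.5)};
\fill (0,0) circle (1.5pt) node[below] {$0$};
\node at (1.5,1.68) {$Q_k$};
\node[left] at (-1,0.5) {$\Gamma_k$};
\begin{scope}[xshift=6cm]
\fill[gray!25] (1,1) rectangle (2,2);
\draw[very thick] (2,2)--(2,-1)--(-1,-1)--(-1,1)--(1,1)--(1,2);
\draw[dashed,->] plot[smooth] coordinates {(0,0) (0.7,-0.3) (1.4,0.4) (1.2,1.5) (1.5,2.7)};
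\fill (0,0) circle (1.5pt) node[left] {$0$};
\node at (1.65,1.5) {$Q_k$};
\node[right] at (2,0.3) {$\Gamma_k'$};
\end{scope}
\end{tikzpicture}
\caption{An arm that avoids $\Gamma_k$ crosses $Q_k$ horizontally. An arm that avoids the mirror image $\Gamma_k'$ crosses $Q_k$ vertically.}
\label{fig:walls}
\end{figure}

For $j=1,2$, the band $N_k^{j+1}\setminus N_k^j$ contains a cyclic chain of twelve rectangles, each of width $k/20$ and length at most $4k$, whose lengthwise crossings form a circuit around $N_k^j$. By the Russo-Seymour-Welsh estimate and the Harris-FKG inequality, there is a constant $\delta\in(0,1)$ such that, for either colour,
\begin{equation}\label{eq:circuit}
\Pm\big[N_k^{j+1}\setminus N_k^j\text{ contains a circuit of that colour surrounding }N_k^j\big]\ge\delta.
\end{equation}

Given a configuration $x$, let $D_k(x)$ be the smallest set of sites that contains all the sites of $N_k^1$ and all the neighbours of each of its black sites. In other words, $D_k(x)$ consists of the sites of $N_k^1$, the black clusters meeting them, and the white boundaries of these clusters. Define the \emph{wall event}
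\[
W_k=\{x: D_k(x)\subset N_k^2\}.
\]
To \emph{search for $D_k(x)$} means to inspect the sites of $N_k^1$, and then repeatedly the neighbours of the black sites found, giving up as soon as a site outside $N_k^2$ is called for. This search inspects only sites of $N_k^2$ and decides whether $x\in W_k$. If $x\in W_k$, the inspected set is exactly $D_k(x)$.

Let $\Gamma_k'$ be the reflection of $\Gamma_k$ in the diagonal through $0$ and $(1,1)$. Define $D_k'(x)$, $W_k'$ and the search for $D_k'(x)$ in the same way, using $\Gamma_k'$ and exchanging the two colours. The bound \eqref{eq:circuit} holds for the neighbourhoods of $\Gamma_k'$ as well.

\subsection{From walls to the theorem}

Theorem~\ref{thm:main} follows from two lemmas, proved in Sections~\ref{sec:meet} and~\ref{sec:cost}. The first says that arms constrained by the two walls collide at a site inspected by neither search. The second says that a wall has bounded cost in the presence of one arm.

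\begin{lemma}\label{lem:meet}
Let $k\in K$, $x\in A\cap W_k$ and $y\in B\cap W_k'$. Then $x$ and $y$ differ at some site of $R_k\setminus(D_k(x)\cup D_k'(y))$.
\end{lemma}

\begin{lemma}\label{lem:cost}
Let $k\in K$, and let $\widetilde\Pm$ be the measure $\Pm$ conditioned on the colours of all the sites outside $R_k$. Whatever these colours are,
\[
\widetilde\Pm[A\cap W_k]\ge\delta^2\,\widetilde\Pm[A]\qquad\text{and}\qquad\widetilde\Pm[B\cap W_k']\ge\delta^2\,\widetilde\Pm[B].
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\omega$ and $\xi$ be independent with law $\Pm$. Call a scale $k\in K$ \emph{good} if $\omega\in W_k$ and $\xi\in W_k'$. Consider the following exploration. For every $k\in K$, search for $D_k(\omega)$ and for $D_k'(\xi)$, querying each inspected site unless it has already been queried. If some scale turns out to be good, stop there. If none does, query all the remaining sites. Let $S$ be the set of queried sites.

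Suppose that $k$ is good. Then $S\cap R_k=D_k(\omega)\cup D_k'(\xi)$. Since $\xi^S$ agrees with $\xi$ on $D_k'(\xi)$, we have $D_k'(\xi^S)=D_k'(\xi)$, and so $\xi^S\in W_k'$. Moreover, $\omega$ and $\xi^S$ agree on $R_k\setminus S$. By Lemma~\ref{lem:meet}, we cannot have both $\omega\in A$ and $\xi^S\in B$. If no scale is good, then $\xi^S=\xi$. Proposition~\ref{prop:explo} therefore gives
\begin{equation}\label{eq:key}
\Pm[A\cap B]\le\p[\omega\in A,\ \xi\in B,\ \text{no scale is good}].
\end{equation}

Fix $k\in K$ and condition on both configurations outside $R_k$. This determines which of the other scales are good, and it leaves $\omega$ and $\xi$ independent. By Lemma~\ref{lem:cost}, applied once to each configuration, requiring $k$ to be good retains at least a fraction $\delta^4$ of the conditional probability of $\{\omega\in A,\ \xi\in B\}$. Hence
\begin{multline*}
\p[\omega\in A,\ \xi\in B,\ \text{no scale $\le k$ is good}]\\
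\le(1-\delta^4)\,\p[\omega\in A,\ \xi\in B,\ \text{no scale $<k$ is good}].
\end{multline*}
Applying this for each $k\in K$ in \eqref{eq:key}, we obtain
\[
\Pm[A\cap B]\le(1-\delta^4)^{|K|}\,\Pm[A]\,\Pm[B].
\]
For $n\ge300$ we have $|K|\ge\frac14\log_{10}n$, which proves the theorem in this range.

For $10\le n<300$ only finitely many pairs $(A,B)$ arise. After decreasing $c$, it thus suffices to check that $\Pm[A\cap B]<\Pm[A]\Pm[B]$. In both models, the site $v=(\frac32,0)$ has $p_v=\frac12$. It is pivotal for each of $A$ and $B$ with positive probability: take an arm through $v$ without shortcuts, and give all other random sites the opposite colour. Remark~\ref{rem:strict} completes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:meet}}\label{sec:meet}

Let $\gamma$ be a black arm of $x$ and $\gamma'$ a white arm of $y$. By the definition of $D_k(x)$, a black path with one site in $D_k(x)$ has all its sites there. Since $D_k(x)\subset N_k^2$ and the endpoints of $\gamma$ are outside $N_k^2$, the arm $\gamma$ has no site in $D_k(x)$. In particular it has no site in $N_k^1$, so it does not touch $\Gamma_k$.

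The arm $\gamma$ starts inside $L_k$ and ends outside it. It must therefore first reach $\partial L_k$ on the right side of $Q_k$. Between its last previous visit to the line $\{k\}\times\mathbb R$ and that moment, it stays in $Q_k$. So $\gamma$ crosses $Q_k$ from left to right.

In the same way, $\gamma'$ has no site in $D_k'(y)$ and crosses $Q_k$ from bottom to top. The two crossings meet, so $\gamma$ and $\gamma'$ share a site $v$ within distance $1/2$ of $Q_k$, and hence in $R_k$. As $v$ lies on $\gamma$, it is black in $x$ and not in $D_k(x)$. As $v$ lies on $\gamma'$, it is white in $y$ and not in $D_k'(y)$.\qed

\subsection{Proof of Lemma~\ref{lem:cost}}\label{sec:cost}

We prove the first inequality. The second is obtained by using $\Gamma_k'$ and exchanging the colours. Note that $\widetilde\Pm$ is a product measure that agrees with $\Pm$ in $R_k$.

Suppose that a white circuit in $N_k^2\setminus N_k^1$ surrounds $N_k^1$. The set of sites on or inside this circuit contains the sites of $N_k^1$ and all the neighbours of its own black sites, so it contains $D_k$. This set lies in $N_k^2$, so $W_k$ occurs. By \eqref{eq:circuit}, $\widetilde\Pm[W_k]\ge\delta$.

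We now shield the wall from the arm by a circuit, a classical device (see for instance~\cite{Kes}). Let $C_k$ be the increasing event that a black circuit in $N_k^3\setminus N_k^2$ surrounds $N_k^2$. By \eqref{eq:circuit}, $\widetilde\Pm[C_k]\ge\delta$. Such a circuit lies in the disc $N_k^3$, so both endpoints of a black arm are outside it. If the arm enters $N_k^2$, we may replace the part between its first and last visits to the circuit by an arc of the circuit. Consequently,
\[
A\cap C_k=\{\text{some black arm has no site in }N_k^2\}\cap C_k.
\]
This event does not depend on the colours in $N_k^2$, whereas $W_k$ depends only on those colours. Independence and the Harris-FKG inequality give
\[
\widetilde\Pm[A\cap W_k]\ge\widetilde\Pm[A\cap C_k\cap W_k]=\widetilde\Pm[A\cap C_k]\,\widetilde\Pm[W_k]\ge\widetilde\Pm[A]\,\widetilde\Pm[C_k]\,\widetilde\Pm[W_k]\ge\delta^2\,\widetilde\Pm[A].
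\]
This proves the lemma.\qed

\end{document}
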